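\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On the moduli of regular but non-smooth rational curves}
\author{Claude}
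\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular geometrically rational curve of genus $g$ in odd characteristic $p$ acquires at most $n=2g/(p-1)$ singular points over the algebraic closure. The curves that attain this bound have a unirational moduli space of dimension $g-3$. We prove that this space is separably unirational for every $n$ if $p=3$ or $5$, and that it is not even separably uniruled if $p\geq 7$ and $n\geq\max\{20,p\}$. It follows that in every characteristic $p\geq7$ the fibrations by rational curves with moving singularities of large arithmetic genus cannot be classified by normal forms with free coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Zariski \cite{Zar44} discovered that Bertini's theorem breaks down in positive characteristic: all the fibres of a morphism $T\to B$ between smooth varieties may be singular. The generic fibre is then a scheme over the imperfect field $k(B)$ that is regular without being smooth. To classify such morphisms birationally is to classify such schemes.

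For curves of small genus this has been done by means of normal forms. Queen \cite{Que71} found those of the quasi-elliptic curves, which underlie the fibrations of Bombieri and Mumford \cite{BM76}. Curves of genus two and three were studied in \cite{SiSt16,Sal11}, and those of genus $(p-1)/2$ in \cite{St04}. Hilario and St\"ohr \cite{HiSt25} bounded the number of Frobenius pullbacks after which a non-smooth point becomes separable, and derived from this a procedure that constructs regular non-smooth curves step by step (the sharp bound is in \cite{Hi24}). With it they showed that five equations, whose coefficients vary freely, account for all regular geometrically rational plane quartics in characteristic two \cite{HiSt23,HiSt24}.

It is natural to ask whether this can go on. Do the regular geometrically rational curves of any given genus admit normal forms with free coefficients? For smooth complex curves the analogous question goes back to Severi, and Harris and Mumford \cite{HM82} answered it in the negative. For geometrically rational curves one might expect no obstacle, since over the algebraic closure they arise from the projective line by prescribing finitely many jets.

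In this paper we show that the answer is negative in every characteristic $p\geq7$. We fix an algebraically closed field $k$ of characteristic $p>2$. By Tate's theorem \cite{Tat52}, a regular geometrically rational curve has genus
\[ g=n(p-1)/2 \]
for some integer $n$. It has at most $n$ geometric singular points, and it has exactly $n$ if and only if all of them are \emph{simple cusps} $y^2=x^p$. This is the least degenerate case. The rational curves with $n$ simple cusps form a smooth irreducible algebraic stack $\WW_n$ of dimension $g-3$, whose universal curve is smooth over $k$. If $p\geq5$ and $n\geq5$, a dense open part of $\WW_n$ is a variety $W_n$. The moduli space is always unirational, but the obvious parametrization is inseparable and produces no regular curve at all. Our main result determines the characteristics in which a separable parametrization exists for every genus.

\begin{thm}[see Theorems~\ref{thm:main} and~\ref{thm:small}]\label{thm:intro}
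Let $n$ be a positive integer.
\begin{enumerate}[\upshape (i)]
\item If $p\geq7$ and $n\geq\max\{20,p\}$, then the unirational variety $W_n$ is not separably uniruled. In particular it is not ruled, not stably rational and not separably unirational.
\item If $p=3$ or $p=5$, then $\WW_n$ is separably unirational. Over a separably closed field $K\supset k$, every sufficiently general regular curve in $\WW_n(K)$ has an equation $z^p=f(x)$, where $f$ is a rational function of degree $n+1$ and $n$ of its $2n$ critical values lie in $K^p$.
\end{enumerate}
\end{thm}

The first assertion excludes any list of normal forms, finite or not, because a single curve escapes all of them.

\begin{cor}[see Corollary~\ref{cor:main}]
Let $p\geq7$ and $n\geq\max\{20,p\}$. There is a regular geometrically rational curve of genus $n(p-1)/2$, over a separably closed field, that is not a member of any flat projective family whose base is open in an affine space over $k$ and whose generic fibre is a regular geometrically rational curve.
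\end{cor}

We do not claim that the bound on $n$ is optimal, and we leave open the remaining values of $n$ for $p\geq7$.

The proof uses no compactification of the moduli space. Nor does it exhibit differential forms, as is done in \cite{HM82} and in Koll\'ar's treatment of inseparable coverings \cite{Kol95}. A separable uniruling of $W_n$ yields a regular curve $C$ over a field $K_0(t)$. By the theorem of Hilario and St\"ohr its normalized Frobenius pullback is a smooth conic, so $C$ defines a purely inseparable covering of degree $p$ of a ruled surface $Y$. We consider the sheaf $\DD$ of the $k$-derivations of this covering. Deformation theory gives $\chi(Y,\DD)\leq0$. On the other hand, the Riemann--Roch formula for $\DD$ has the leading coefficient
\[ c=\frac{(p-1)(2p-13)}{12p}, \]
which is positive exactly when $p\geq7$. We estimate the local corrections for arbitrary singularities of the covering, and obtain $\chi(Y,\DD)\geq2$.

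These estimates follow Seidenberg's reduction of singularities of foliations \cite{Sei68}, with a multiplicity count as in van den Essen \cite{vdE79}. For reduction theorems in characteristic $p$ see Giraud \cite{Gir83} and Posva \cite{Pos24}. As the residue fields of $Y$ are imperfect and every blowup has to be accounted for, we prove what we need directly.

Section~\ref{sec:moduli} introduces the moduli space, and Sections~\ref{sec:cover} and~\ref{sec:large} prove the negative result. In the last section we construct the normal form in characteristics $3$ and $5$. It is an inseparable counterpart of the classical unirationality of the spaces of coverings of the line of degree at most five (see \cite{AC81}).

\section{Regular curves with simple cusps}\label{sec:moduli}

All fields contain $k$, and curves are projective and geometrically integral. The genus of a curve is its arithmetic genus. We fix $n\geq1$ and put $g=n(p-1)/2$. We write $T_{X|k}$ for the sheaf of $k$-derivations of a $k$-scheme $X$. If $C$ is a regular curve with function field $F|K$, then $C_1$ denotes its normalized Frobenius pullback, that is, the regular curve with function field $F_1=KF^p$.

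\begin{prop}\label{prop:simple}
Let $C$ be a regular geometrically rational curve of genus $g$ over $K$. Then $C\otimes_K\ov K$ has at most $n$ singular points, with equality if and only if all of them are simple cusps. In this case $C_1$ is a smooth conic.
\end{prop}

\begin{proof}
The $\delta$-invariants of the singular points add up to $g$, and each of them is a multiple of $(p-1)/2$ by \cite[Remark~2.21]{HiSt25}. So there are at most $n$ points, with equality if and only if each has $\delta=(p-1)/2$. This is the $\delta$-invariant of a simple cusp.

Assume that equality holds. By \cite[Theorem~2.24]{HiSt25} the non-smooth points of $C$ are mapped to separable, hence smooth, points of $C_1$. Thus $C_1$ is smooth, of genus $0$. Locally over $C_1$ the curve $C$ is given by an equation $z^p=h$. If $dh\in\Omega_{C_1|K}$ vanishes to order $r$ at a geometric point, then the point above it is formally isomorphic to $z^p=y^{r+1}$ and has $\delta=r(p-1)/2$. Hence $r=1$ at each singular point.
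\end{proof}

Let $\MM$ be the algebraic stack over $k$ of the curves of genus $g$ that are local complete intersections. We recall that $\MM$ is smooth of dimension $3g-3$, and that the deformation space of such a curve is smooth over the product of the deformation spaces of its singular points (see \cite[Moduli of Curves; Deformation Problems]{Stacks}). Let $\WW_n\subset\MM$ be the locus of the curves that have, geometrically, $n$ simple cusps. These curves are geometrically rational and have no other singularities.

\begin{prop}\label{prop:moduli}
The locus $\WW_n$ is locally closed. With its reduced structure it is smooth of dimension $g-3$, and its universal curve is smooth over $k$. It is the image of an open subset of an affine space, so in particular it is irreducible.
\end{prop}

\begin{proof}
Take a smooth chart of $\MM$ and a closed point of it that lies in $\WW_n$. \'Etale locally at the $i$th cusp the universal curve has the equation
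\begin{equation}\label{eq:versal}
y^2=x^p+a_{i,p-1}x^{p-1}+\dots+a_{i,1}x+a_{i,0},
\end{equation}
where the $np$ functions $a_{i,j}$ are part of a regular system of parameters. A fibre has a simple cusp there if and only if the right-hand side has a root of multiplicity $p$, i.e., $a_{i,j}=0$ for all $j>0$. So $\WW_n$ is locally closed and smooth of codimension $n(p-1)=2g$. Over it the equation becomes $y^2=x^p+a_{i,0}$, which defines a smooth $k$-scheme.

Let $\tau$ be a coordinate on the normalization of a geometric curve in $\WW_n$, with the cusps at finite points $\tau_1,\dots,\tau_n$. The local ring at $\tau_i$ is the preimage of a subalgebra of the truncated polynomial ring modulo $(\tau-\tau_i)^{p-1}$. This subalgebra has a generator of the form
\[ (\tau-\tau_i)^2+\sum_{3\leq j\leq p-2,\ j\text{ odd}}c_{ij}(\tau-\tau_i)^j. \]
Conversely, take the $c_{ij}$ and the distinct $\tau_i$ as parameters. The subalgebras so defined are direct summands of rank $(p-1)/2$, and therefore they yield a flat family of curves in $\WW_n$.
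\end{proof}

Let $K$ be finitely generated of transcendence degree $m$ over $k$, and let $C\in\WW_n(K)$. Then $C$ spreads out to a morphism $U\to\WW_n$, where $U$ is a smooth variety with function field $K$. We call $C$ \emph{versal} if this morphism is generically smooth.

\begin{prop}\label{prop:criterion}
We have $\dim_KH^0(C,T_{C|k})\geq m-g+3$, with equality if and only if $C$ is versal.
\end{prop}

\begin{proof}
The tangent space of $\WW_n$ at $C$ has dimension $g-3+h^0(C,T_{C|K})$. The curve $C$ is versal if and only if the Kodaira--Spencer map from $\Der_k(K)$ to this space is surjective. The kernel of this map consists of the derivations of $K$ that extend to $\OO_C$. Every global $k$-derivation of $\OO_C$ preserves $K=H^0(C,\OO_C)$, so the kernel has dimension $h^0(C,T_{C|k})-h^0(C,T_{C|K})$. Hence the cokernel has dimension $h^0(C,T_{C|k})-(m-g+3)$.
\end{proof}

If $p\geq5$ and $n\geq5$, the general curve in $\WW_n$ has trivial automorphism group scheme. We verify this in Remark~\ref{rem:aut}, independently of the next two sections. In this case some dense open substack of $\WW_n$ is a smooth variety, which we denote by $W_n$. By Proposition~\ref{prop:moduli} the \emph{generic curve} over $k(W_n)$ is regular, and so it remains regular over every separable extension of $k(W_n)$.

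\section{Purely inseparable coverings of ruled surfaces}\label{sec:cover}

In this section $K_0$ is a finitely generated extension of $k$, and $K=K_0(t)$ is the function field of $B=\PP^1_{K_0}$. Let $m$ be the transcendence degree of $K|k$. We fix a regular curve $C\in\WW_n(K)$ such that $C_1\cong\PP^1_K$, and we write
\[ F=F_1(z),\qquad z^p=f\in F_1. \]

By a \emph{model} we mean a surface $\pi:Y\to B$ with generic fibre $C_1$ that is obtained from a $\PP^1$-bundle by blowing up finitely many closed points. We denote by $K_\pi$ the class of its relative dualizing sheaf, and by $\OO_S$ the integral closure of $\OO_Y$ in $F$. Degrees of points, intersection numbers and Euler characteristics on $Y$ are taken over $K_0$.

A model need not be smooth over $K_0$. Its local rings, however, are localizations of smooth $k$-algebras, and we therefore take all differentials over $k$. The sheaf $\Omega=\Omega_{Y|k}$ is locally free of rank $m+1$. At a closed point $P$ with maximal ideal $\mm=(x,y)$ it has a basis $dx,dy,du_1,\dots,du_{m-1}$.

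The line $F_1\,df$ does not depend on the choice of $z$. We define a line bundle $N$ on $Y$ by
\[ N^{-1}=\Omega\cap F_1\,df. \]
The coefficients of a local generator
\[ \omega=A_x\,dx+A_y\,dy+\sum_jA_j\,du_j \]
of $N^{-1}$ generate an ideal sheaf $I$ of finite colength. We call $P$ \emph{special} if $I_P\neq\OO_P$. A special point is \emph{linear} if $d\omega$ does not vanish at $P$. This condition does not depend on $\omega$.

We start with a well-known version of the Frobenius theorem.

\begin{prop}\label{prop:frob}
Let $\OO$ be a local ring of $Y$ and let $L$ be a field between $F_1^p$ and $F_1$. If $M=\Omega_\OO\cap F_1\,dL$ is a direct summand of $\Omega_\OO$, then it is generated by $d(\OO\cap L)$.
\end{prop}

\begin{proof}
Choose $v_1,\dots,v_r\in\OO$ whose differentials form a basis of $\Omega_\OO/M$. They form a $p$-basis of $F_1|L$, and the dual derivations preserve $\OO$. Write an element of $\OO$ as a polynomial in the $v_i$ over $L$, of degree less than $p$ in each variable. Applying the derivations, we see by descending induction on the degree that its coefficients lie in $\OO$. So $\Omega_\OO$ is generated by $d(\OO\cap L)$ and the $dv_i$.
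\end{proof}

The second assertion below combines Kupka's phenomenon \cite{Kup64} with the diagonalization of multiplicative vector fields by Rudakov and Shafarevich \cite{RS76}.

\begin{prop}\label{prop:local}
Let $P$ be a point of $Y$ and put $\OO=\OO_P$.
\begin{enumerate}[\upshape (i)]
\item If $P$ is not special, then $z$ can be chosen so that $f\in\OO$ and $df$ generates $N^{-1}$ at $P$. In this case $\OO_{S,P}=\OO[z]$.
\item If $P$ is linear, then $z$ and the parameters $x,y$ can be chosen so that $f=xy^b$, where $1<b<p$. In particular $I_P=\mm$.
\end{enumerate}
\end{prop}

\begin{proof}
To prove (i) we apply Proposition~\ref{prop:frob} to $L=F_1^p(f)$. The ring $\OO[z]$ is then regular by the Jacobian criterion.

For (ii) write $\omega=q\,df$, so that $d\omega=dq\wedge df$, and put $L=F_1^p(f,q)$. Contraction with $d\omega$ maps the derivations of $\OO$ to $\Omega_\OO$, and it has rank two both generically and at $P$. So its image is a direct summand, necessarily equal to $M=\Omega_\OO\cap F_1\,dL$. In particular $\omega$ is the contraction of $d\omega$ with a derivation $v$ of $\OO$. This means that $v(f)=0$ and $v(q)=q$. Hence $v$ acts on $\OO\cap L$ and satisfies $v^p=v$ there, so that $\OO\cap L$ is a sum of eigenspaces.

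By Proposition~\ref{prop:frob} the module $M$ has a basis $dx,dy$ with $v(x)=rx$ and $v(y)=sy$, where $r,s\in\mathbb F_p$. Then $d\omega=u\,dx\wedge dy$ for a unit $u$, and $\omega=u(rx\,dy-sy\,dx)$. Since $I_P=(rx,sy)$ is $\mm$-primary, we have $rs\neq0$ and $x,y\in\mm$. As $dx$ and $dy$ are independent at $P$, it follows that $\mm=(x,y)$. Thus $\omega$ is proportional to $d(xy^b)$ with $b\equiv-r/s$, and so $xy^b$ generates $F_1^p(f)$ over $F_1^p$. Finally $b\neq1$, because $d\omega$ does not vanish at $P$.
\end{proof}

We call $b$ the \emph{type} of $P$. It is determined up to inversion modulo $p$, for if $Q$ is the matrix of the linear part of $\omega$, an element of $(\mm/\mm^2)^{\otimes2}$, then $Q^{-1}Q^{t}$ has the eigenvalues $b$ and $b^{-1}$. In particular, if $b\in\mathbb F_p\setminus\{0,1\}$ and
\begin{equation}\label{eq:type}
\omega\equiv y\,dx+bx\,dy+x\theta \pmod{\mm^2\Omega},
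\end{equation}
where $\theta$ is a combination of $dx$ and the $du_j$, then $P$ is linear of type $b$.

By (i) and the proof of Proposition~\ref{prop:simple}, the map $N^{-1}|_{C_1}\to\Omega_{C_1|K}$ vanishes on a reduced divisor of degree $n$. Therefore $N$ has degree $n+2$ on $C_1$.

Let $\DD$ be the coherent $\OO_Y$-module of the $k$-derivations of $F$ that preserve both $\OO_Y$ and $\OO_S$. For a coherent sheaf $\mathcal E$ on $Y$ we put
\[ \chi'(\mathcal E)=\chi(Y,\mathcal E)-\chi(C_1,\mathcal E|_{C_1}), \]
where the last term is taken over $K$. For $b$ prime to $p$ we define
\begin{gather*}
\Lambda_b=\{(\alpha,\beta)\in\mathbb Z^2 : -1\leq\alpha,\beta\leq p-2,\ \beta\equiv b\alpha \bmod p\},\\
\gamma(b)=-1+\frac1{2p^2}\sum_{(\alpha,\beta)\in\Lambda_b}(\alpha-\beta)^2.
\end{gather*}
Note that $\gamma(b)=\gamma(b^{-1})$. Recall that $c=(p-1)(2p-13)/(12p)$.

\begin{prop}\label{prop:RR}
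Assume that every special point $P$ of $Y$ is linear, say of type $b_P$. Then $\chi(C_1,\DD|_{C_1})=m-g+3$ and
\[ \chi'(\DD)=c\,N^2+\frac{p-1}4\,N\cdot K_\pi+\chi'(T_{Y|k})-\sum_P\deg(P)\,\gamma(b_P). \]
\end{prop}

\begin{proof}
Let $\VV\subset\DD$ be the subsheaf of the $F_1$-linear derivations. At a non-special point it has the basis $z^i\partial_z$, where $0\leq i<p$. At a linear point, with $z^p=xy^b$, the ring $\OO_{S,P}$ has the basis $x^{\alpha/p}y^{\beta/p}$, where $0\leq\alpha,\beta<p$ and $\beta\equiv b\alpha$. In codimension one the derivation $z\partial_z$ generates $\VV$ over $\OO_S$, except for simple zeros along the two prime divisors over $xy=0$. As $\VV$ is reflexive, it has the basis
\begin{equation}\label{eq:basis}
x^{\alpha/p}y^{\beta/p}\,z\partial_z,\qquad(\alpha,\beta)\in\Lambda_b.
\end{equation}

We claim that the sequence
\begin{equation}\label{eq:seq}
0\to\VV\to\DD\to T_{Y|k}\xrightarrow{\ \omega\ }I\otimes N\to0
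\end{equation}
is exact. A derivation $\xi$ of $\OO_P$ extends to $F$ if and only if $\xi(f)=0$, and we check that then the extension with $\xi(z)=0$ preserves $\OO_{S,P}$. This is clear if $P$ is not special. If $P$ is linear, then $y\,\xi(x)+bx\,\xi(y)=0$, so $\xi(y)\in y\OO_P$. Hence $\xi$ multiplies each basis element $z^\alpha y^{-j}$ of $\OO_{S,P}$ by an element of $\OO_P$.

To find the Chern classes of $\VV$ we pull it back by the absolute Frobenius $\Fr$ of $Y$. The algebra $R=F\otimes_{F_1,\Fr}F_1$ is equal to $F_1[\epsilon]/(\epsilon^p)$, where $\epsilon=z\otimes1-1\otimes f$. If $\nn$ is its maximal ideal, then $\epsilon\mapsto df$ identifies $\nn/\nn^2$ with $F_1\,df$, independently of the choice of $z$. The generic stalk $\Der_{F_1}(R)$ of $\Fr^*\VV$ is filtered by the powers of $\nn$. The induced filtration of $\Fr^*\VV$ has torsion-free quotients of rank one. At a non-special point the $\epsilon^j\partial_\epsilon$ form a basis of $\Fr^*\VV$. Hence the quotients are
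\[ J_j\otimes N^{1-j}\qquad(0\leq j<p), \]
where the ideals $J_j$ are trivial outside the special points.

At a linear point put $\zeta=1+\epsilon/f$. The basis \eqref{eq:basis} pulls back to $x^\alpha y^\beta\zeta^\alpha\cdot\zeta\partial_\zeta$. So the $j$th quotient is the fractional ideal of the coefficients of $(\zeta-1)^j$ in those elements of $\bigoplus\OO_P\,x^\alpha y^\beta\zeta^\alpha$ that are divisible by $(\zeta-1)^j$. As $\OO_P$ is flat over $k[x,y]$, this ideal can be computed monomial by monomial. By Vandermonde's determinant, the orders at $\zeta=1$ of the non-zero $k$-linear combinations of $r$ distinct powers $\zeta^\alpha\in R$ are $0,\dots,r-1$. Hence $x^uy^v$ lies in the ideal if and only if more than $j$ elements of $\Lambda_b$ satisfy $\alpha\leq u$ and $\beta\leq v$. The reflexive hull of the ideal is generated by $(xy)^{j-1}$. So the colengths of the $J_j$ at $P$ add up to
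\begin{multline*}
\sum_{u,v=-1}^{p-2}\Big(\min\{u,v\}+2-\#\{(\alpha,\beta)\in\Lambda_b:\alpha\leq u,\ \beta\leq v\}\Big)\\
=\sum_{\Lambda_b}(p-1-\alpha)^2-\sum_{\Lambda_b}(p-1-\alpha)(p-1-\beta)
=\frac12\sum_{\Lambda_b}(\alpha-\beta)^2.
\end{multline*}
Since $\Fr^*$ multiplies $c_1$ by $p$ and $\mathrm{ch}_2$ by $p^2$, we obtain numerically
\[ c_1(\VV)=-\frac{p-3}2N,\qquad
\mathrm{ch}_2(\VV)=\frac{2p^2-9p+13}{12p}N^2-\sum_P\deg(P)\big(\gamma(b_P)+1\big). \]

As $\chi(\OO_Y)=1$, the Riemann--Roch theorem reads $\chi'=\mathrm{ch}_2-\frac12c_1\cdot K_\pi$. In particular $\chi'(I\otimes N)=\frac12N\cdot(N-K_\pi)-\sum\deg(P)$, and the formula for $\chi'(\DD)$ follows from \eqref{eq:seq}. On the generic fibre the same sequence gives
\[ \chi(C_1,\DD|_{C_1})=\Big(p-\frac{p-3}2(n+2)\Big)+(m+3)-(n+3)=m-g+3.\qedhere \]
\end{proof}

\section{The moduli space in characteristic at least 7}\label{sec:large}

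We keep the notation of the preceding section and assume that $p\geq7$. To apply Proposition~\ref{prop:RR} we blow up the special points that are not linear, and we have to control what this does to the formula.

For a special point $P$ let $\nu(P)$ be the order and $e(P)$ the Hilbert--Samuel multiplicity of the ideal $I_P$. Let $E$ be the exceptional curve of the blowup of $P$, and let $\ell(P)$ be the order of $\omega$ along $E$. Thus the blowup replaces $N$ by $N-\ell(P)E$. If $P'$ is infinitely near to $P$, we write $[P':P]$ for the degree of the residue field extension.

\begin{prop}\label{prop:mult}
Let $P$ be special and put $\ell=\ell(P)$. Then $\ell\geq\nu(P)$, and
\[ e(P)\geq\ell^2-\ell-1+\sum_{P'}[P':P]\,e(P'), \]
where $P'$ runs over the special points on $E$.
\end{prop}

\begin{proof}
Put $\nu=\nu(P)$. In the chart $y=xy_1$ we have
\[ \omega=x^\nu\Big(A'_x\,dx+xA'_y\,dy_1+\sum A'_j\,du_j\Big), \]
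where $x^\nu A_x'=A_x+y_1A_y$, $x^\nu A_y'=A_y$ and $x^\nu A_j'=A_j$. The other chart is symmetric. The ideal $J=(A_x',A_y',A_j')$ is the weak transform of $I_P$. Noether's formula, applied to two general elements of $I_P$, gives $e(P)=\nu^2+\sum_{P'\in E}[P':P]\,e(J_{P'})$.

At a point $P'$ two general $k$-linear combinations of the generators of $J$ generate an ideal of colength $e(J_{P'})$. We may write this ideal as $(h_1,h_2)$, where $h_1$ and $h_2-A_y'$ are general combinations of $A_x'$ and the $A_j'$. We denote homogeneous parts of degree $\nu$ by a bar.

Suppose that the forms $x\ov A_x+y\ov A_y$ and $\ov A_j$ are not all zero. Then $\ell=\nu$, and $I_{P'}$ contains $(h_1,xh_2)$. Hence $e(I_{P'})\leq e(J_{P'})+\ord_{P'}(h_1|_E)$. The last term is the multiplicity of $P'$ as a common zero of these forms, and they have at most $\nu+1$ common zeros. This gives the assertion.

Otherwise $\ov A_x=-yG$ and $\ov A_y=xG$ for a non-zero form $G$ of degree $\nu-1$. Then $\ell=\nu+1$, and $I_{P'}$ contains $(h_1/x,h_2)$. Hence $e(I_{P'})\leq e(J_{P'})-\ord_{P'}G$, and it remains to note that $\nu^2+\nu-1=\ell^2-\ell-1$.
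\end{proof}

The number $\ell$ may increase under blowups. The following bound is in the spirit of Moh's stability theorem \cite{Moh87}.

\begin{prop}\label{prop:bound}
If a special point $Q$ is equal or infinitely near to $P$, then $\ell(Q)\leq\nu(P)+3$.
\end{prop}

\begin{proof}
Let $Q$ be any point equal or infinitely near to $P$. Let $\Delta$ be the reduced exceptional divisor over $P$ at $Q$, which is empty if $Q=P$. We call $Q$ \emph{free} if $\Delta$ has one branch at $Q$, and a \emph{corner} if it has two. Choose parameters with $\Delta\subset\{xy=0\}$, and with $\Delta=\{x=0\}$ if $Q$ is free. Write a generator of $\Omega(\log\Delta)\cap F_1\,df$ as
\[ \tilde\omega=\tilde A_x\frac{dx}x+\tilde A_y\frac{dy}y+\sum\tilde A_j\,du_j, \]
and let $\mu=\mu(Q)$ be the order of the ideal $\fa=(\tilde A_x,\tilde A_y,\tilde A_j)$. This is the order of $\tilde\omega$, as a logarithmic form, along the exceptional curve $E$ of $Q$, so it does not depend on the choices.

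If $Q$ is free, let $h(Q)$ be the order of $\fa$ modulo $x$. This does not depend on the choices either, because modulo $x$ the ideal $\fa$ consists of the values of $\tilde\omega$ on the derivations that preserve $(x)$ and $\mm$. If $Q$ is not free, let $h(Q)=\mu(Q)+1$. Since $\omega/\tilde\omega$ divides the equation of $\Delta$, we have $\ell(Q)\leq h(Q)+1$. Moreover $h(P)\leq\nu(P)+2$. So it suffices to show that $h(Q')\leq\max\{h(Q),2\}$ for every $Q'\in E$.

The weak transform $\fa'$ of $\fa$ has at most $\mu$ zeros on $E$, counted with multiplicities and degrees. If $Q'$ is the origin of one of the two charts, then $\fa'$ is the ideal attached to $Q'$. At any other point $\fa'$ is the coefficient ideal of the new logarithmic generator, and so $h(Q')\leq\mu/[Q':Q]+1$. In all cases $h(Q')\leq\mu+1$, which settles the matter if $Q$ is not free.

Let $Q$ be free, so that $\mu\leq h(Q)$. If $[Q':Q]\geq2$, then $h(Q')\leq h(Q)/2+1$. If $Q'$ is free and $[Q':Q]=1$, we choose $y$ so that $Q'$ is an origin, and we get $h(Q')\leq\mu$. If $Q'$ is the corner, then $\fa'$ has order at most $\mu$ on $E$ and order $h(Q)-\mu$ on the strict transform of $\Delta$. Hence again $h(Q')\leq h(Q)/2+1$.
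\end{proof}

\begin{prop}\label{prop:one}
Let $P$ be a non-linear special point with $\nu(P)=1$. Then $\ell(P)=1$, and one of the following holds.
\begin{enumerate}[\upshape (a)]
\item The special points on $E$ are linear of type $2$, and their degrees over $P$ add up to $2$.
\item There is a chain $P=P_0,\dots,P_i$ of non-linear special points with the same residue field, where $i=1$ or $i=2$. For $j<i$ we have $\ell(P_j)=1$, and $P_{j+1}$ is the only special point on the exceptional curve of $P_j$. Moreover $\ell(P_i)=2$. The exceptional curve of $P_i$ carries a linear point of type $2$ and, if $i=2$, a further linear point of type $3$, each of degree $1$ over $P$.
\end{enumerate}
\end{prop}

\begin{proof}
As $d\omega$ vanishes at $P$, the $A_j$ lie in $\mm^2$, and the linear parts of $A_x$ and $A_y$ are the partial derivatives of a non-zero quadratic form $q(x,y)$. Thus $x\ov A_x+y\ov A_y=2q$. By the proof of Proposition~\ref{prop:mult} we have $\ell(P)=1$, and the special points on $E$ are the zeros of $q$.

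Suppose that $q$ is non-degenerate. At a zero of $q$ in the chart $y=xy_1$, the functions $x$ and $w=A_x'/2$ are parameters. The new generator is $2w\,dx+x\,dw+x\theta$ modulo $\mm^2\Omega$, with $\theta$ as in \eqref{eq:type}. This gives (a).

Otherwise we may assume that $q=y^2/2$. The only special point on $E$ is then the origin $P_1$ of the chart $y=xy_1$. There the new generator has the form
\[ \omega'=y_1^2\,dx+xy_1\,dy_1+x\Big(G_x\,dx+xG_y\,dy_1+\sum G_j\,du_j\Big) \]
with regular $G_x,G_y,G_j$. Since $I_{P_1}\neq\mm$, the point $P_1$ is not linear. So $d\omega'$ vanishes at $P_1$, and hence so do the $G_j$. Put $i=1$ if $G_x$ vanishes at $P_1$, and $i=2$ otherwise. The substitution $x=y_1^ix'$ gives
\begin{equation}\label{eq:corner}
y_1^{-i-1}\omega'\equiv y_1\,dx'+(i+1)x'\,dy_1+x'\theta\pmod{(x',y_1)^2\Omega},
\end{equation}
where $\theta$ is a combination of the $du_j$. If $i=1$, this shows that $\ell(P_1)=2$ and that the strict transform of $E$ meets the new exceptional curve in a linear point of type $2$.

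If $i=2$, then $P_1$ is a point of the same kind as $P$, with quadratic form proportional to $x^2$. The only special point on its exceptional curve $E'$ is the intersection $P_2$ of $E'$ with the strict transform of $E$. The substitution $x=y_1x'$ shows that $\nu(P_2)\geq2$. So the case $i=1$ applies to $P_1$. It gives $\ell(P_2)=2$ and a linear point of type $2$ on the strict transform of $E'$. Finally, \eqref{eq:corner} exhibits a linear point of type $3$ on the strict transform of $E$.
\end{proof}

We turn to the numerical estimates. Put
\[ c'=\frac{p-1}4-c=\frac{(p-1)(p+13)}{12p},\qquad \eps=\frac{c'}{n+1},\qquad
\lambda(\ell)=c\,\ell^2-\frac{p-1}4\,\ell+2. \]

\begin{prop}\label{prop:num}
Assume that $n\geq\max\{20,p\}$. Then $c-\eps>0$, and the following hold.
\begin{enumerate}[\upshape (i)]
\item $\gamma(b)\leq c-\eps$ for every $b$.
\item $\lambda(\ell)\leq(c-\eps)(\ell^2-\ell-1)-\frac{37}{56}$ for $2\leq\ell\leq n$.
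\item $\lambda(1)+2\gamma(2)=0$, \ $\lambda(1)+\gamma(2)\leq\frac27$, \ and \ $\lambda(1)+\gamma(3)\leq\frac38$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\eps<(p+12)/(12n+12)<1/8$. If $p\geq11$ then $c>1/8$, and if $p=7$ then $c=1/14>10/147\geq\eps$.

The set $\Lambda_b$ is the graph of a permutation that fixes $0$. By the rearrangement inequality, $\sum(\alpha-\beta)^2$ is at most the corresponding sum for the permutation that reverses the order of $-1,1,2,\dots,p-2$. That sum is $2(p-1)^2+\frac13(p-2)(p-3)(p-4)$. Therefore
\[ c-\gamma(b)\geq\frac{p^2-5p+12}{4p^2}>\frac18, \]
which proves (i). Assertion (ii) follows from $\frac{11}{14}-\frac18=\frac{37}{56}$ and the identity
\[ (c-\eps)(\ell^2-\ell-1)-\lambda(\ell)=\frac{5p-13}{4p}-\eps+\eps(\ell-2)(n-\ell). \]

For (iii) let $1<b,b'<p$ with $bb'\equiv1$, and let $s(b,p)$ be the Dedekind sum. If the representative $-1$ is replaced by $p-1$, then $\frac12\sum(\alpha-\beta)^2$ becomes $p^2(s(1,p)-s(b,p))$. Only two terms change, and we find
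\[ \gamma(b)=s(1,p)-s(b,p)-\frac{b+b'-2}p. \]
The reciprocity law for Dedekind sums now gives
\[ \gamma(2)=\frac{c'}2-1,\qquad
\gamma(3)=\frac1{18p}\cdot
\begin{cases} p^2-11p-26&\text{if }p\equiv1\bmod3,\\ p^2-7p-26&\text{if }p\equiv2\bmod3.\end{cases} \]
As $\lambda(1)=2-c'$ and $c'\geq10/7$, the first two claims follow. Moreover
\[ \lambda(1)+\gamma(3)\leq\frac{-p^2+22p-13}{36p}\leq\frac{23}{63}<\frac38.\qedhere \]
\end{proof}

Starting from a special point $P$, we blow up non-linear special points as long as there are any. If the process stops, we put
\[ \Gamma(P)=\sum_Q[Q:P]\,\lambda(\ell(Q))+\sum_{Q'}[Q':P]\,\gamma(b_{Q'}), \]
where $Q$ runs over the centres of the blowups and $Q'$ over the linear points that remain.

\begin{prop}\label{prop:cost}
Assume that $n\geq\max\{20,p\}$, and that $\ell(Q)\leq n$ for every special point $Q$ equal or infinitely near to $P$. Then the process stops, and $\Gamma(P)\leq(c-\eps)\,e(P)$.
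\end{prop}

\begin{proof}
We use induction on $e(P)$. If $P$ is linear, then $e(P)=1$ and we apply Proposition~\ref{prop:num}\,(i). If $\nu(P)\geq2$, then $\ell(P)\geq2$. By Proposition~\ref{prop:mult} the special points on $E$ have smaller multiplicities, and the claim follows from that proposition and Proposition~\ref{prop:num}\,(ii).

There remain the cases of Proposition~\ref{prop:one}. In case (a) we have $\Gamma(P)=\lambda(1)+2\gamma(2)=0$. In case (b) let $P'$ run over the special points on the exceptional curve of $P_i$, other than the $i$ linear points found there. Applying Proposition~\ref{prop:mult} to $P_0,\dots,P_i$ we get
\[ e(P)\geq-i+1+i+\sum[P':P]\,e(P')=1+\sum[P':P]\,e(P'). \]
So the induction hypothesis applies to the points $P'$. Since $\frac27+\frac38=\frac{37}{56}$, we conclude with
\[ \Gamma(P)-\sum[P':P]\,\Gamma(P')=\lambda(2)+\sum_{b=2}^{i+1}\big(\lambda(1)+\gamma(b)\big)\leq c-\eps.\qedhere \]
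\end{proof}

\begin{prop}\label{prop:key}
If $n\geq\max\{20,p\}$, then there is a model whose special points are all linear and on which $\chi'(\DD)\geq2$.
\end{prop}

\begin{proof}
Consider first a model $Y_0$ that is a $\PP^1$-bundle. The map $N^{-1}\to\Omega_{Y_0|B}$ vanishes on an effective divisor $D\sim N+K_\pi$, whose horizontal part is reduced. If $\Phi$ is the class of a fibre over a rational point, then $K_\pi^2=0$, $K_\pi\cdot\Phi=-2$ and $N\equiv-\frac{n+2}2K_\pi+a\Phi$ for some rational number $a$. Hence
\begin{equation}\label{eq:numbers}
N^2=2(n+2)a,\qquad N\cdot K_\pi=-2a,\qquad N\cdot D=2(n+1)a.
\end{equation}
Let $\Sigma$ be a section with $\Sigma^2=-r\leq0$. It occurs at most once in $D$, so $a-nr/2=D\cdot\Sigma\geq-r$, and thus $a\geq0$. We may therefore choose $Y_0$ so that the integer $N^2$ is minimal.

We claim that $\nu(P)\leq(n+2)/2$ for every special point $P$ of $Y_0$. If $P$ is a rational point of its fibre, then the elementary transformation at $P$ changes $N^2$ by $\deg(P)\big((n+2-\ell)^2-\ell^2\big)$, where $\ell=\ell(P)$. By minimality $\nu(P)\leq\ell\leq(n+2)/2$. Suppose that $P$ has degree at least $2$ on its fibre. On that fibre $\omega$ is a non-zero section of an extension of $\OO(n)$ by $\OO(n+2)^m$, so it has at most $n+2$ zeros. This proves the claim. By Proposition~\ref{prop:bound} all special points equal or infinitely near to $P$ have $\ell\leq n/2+4\leq n$, so Proposition~\ref{prop:cost} applies to $P$.

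Next we bound the multiplicities. On the scheme $D$ the form $\omega$ is a section of $\pi^*\Omega_{B|k}\otimes N$. The bundle $T_{B|k}=\OO(2)\oplus\OO^{m-1}$ is globally generated. Contracting $\omega$ with a general global section, we get a section of $N|_D$ that vanishes on no component of $D$. Its zero scheme has degree $N\cdot D$ and is locally defined by two elements of $I$. Hence
\begin{equation}\label{eq:bezout}
\sum_P\deg(P)\,e(P)\leq N\cdot D.
\end{equation}

The bundle $T_{Y_0|k}$ is an extension of $\pi^*T_{B|k}$ by $\OO(-K_\pi)$, so $\chi'(T_{Y_0|k})=2$. Blowing up a point $Q$ lowers $\chi'(T_{Y|k})$ by $2\deg(Q)$, because the new tangent sheaf is a subsheaf of the pullback of the old one with quotient $\OO_E(1)$. It also lowers $N^2$ by $\ell(Q)^2\deg(Q)$ and raises $N\cdot K_\pi$ by $\ell(Q)\deg(Q)$. Altogether it lowers the sum of the first three terms in Proposition~\ref{prop:RR} by $\lambda(\ell(Q))\deg(Q)$.

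Let $Y$ be obtained by running the above process at all the special points $P$ of $Y_0$. With intersection numbers computed on $Y_0$, we get on $Y$
\[ \chi'(\DD)=2+c\,N^2+\frac{p-1}4N\cdot K_\pi-\sum_P\deg(P)\,\Gamma(P). \]
By \eqref{eq:numbers} the second and third terms add up to $(c-\eps)\,N\cdot D$. By Proposition~\ref{prop:cost} and \eqref{eq:bezout}, the last sum is at most $(c-\eps)\,N\cdot D$.
\end{proof}

\begin{thm}\label{thm:main}
If $p\geq7$ and $n\geq\max\{20,p\}$, then the variety $W_n$ is unirational but not separably uniruled.
\end{thm}

\begin{proof}
It is unirational by Proposition~\ref{prop:moduli}. Suppose that $k(W_n)$ has a finite separable extension of the form $K=K_0(t)$, and let $C$ be the generic curve over $K$. It is regular and versal, and $m=g-3$. By Tsen's theorem the conic $C_1$ has a point over $\ov{K_0}(t)$. Since purely inseparable extensions have odd degree, it has a point over $K_0^{sep}(t)$. After a finite separable extension of $K_0$ we may therefore assume that $C_1\cong\PP^1_K$.

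Let $Y$ be the model given by Proposition~\ref{prop:key}. By Proposition~\ref{prop:criterion} we have $H^0(C,T_{C|k})=0$, and hence $H^0(C_1,\DD)=0$. By Proposition~\ref{prop:RR} we have $\chi(C_1,\DD)=0$, so $H^1(C_1,\DD)=0$ as well. Thus the torsion-free sheaf $\pi_*\DD$ vanishes, and $R^1\pi_*\DD$ has finite length. It follows that
\[ \chi'(\DD)=\chi(Y,\DD)=-h^0(B,R^1\pi_*\DD)\leq0, \]
which contradicts Proposition~\ref{prop:key}.
\end{proof}

A separable dominant rational map from an affine space to $W_n$ remains separable and dominant on a general linear subspace of dimension $g-3$. So under the hypotheses of the theorem $W_n$ is not separably unirational, and in particular not stably rational.

\begin{cor}\label{cor:main}
Let $p\geq7$ and $n\geq\max\{20,p\}$. Let $K$ be any separable extension of $k(W_n)$, and let $C$ be the generic curve over $K$. Let $U$ be a separably unirational $k$-variety, and let $\mathcal C\to U$ be a flat projective family whose generic fibre is a regular geometrically rational curve. Then $C$ is not isomorphic to the fibre of $\mathcal C$ over any point of $U(K)$.
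\end{cor}

\begin{proof}
Suppose that $C$ is the fibre over $u\in U(K)$. By \eqref{eq:versal} the geometric generic fibre of $\mathcal C$ has only singularities $y^2=x^r$ with $2\leq r\leq p$. By \cite[Remark~2.21]{HiSt25} they are unibranch and their $\delta$-invariants are multiples of $(p-1)/2$. Hence $r=p$, and the generic fibre belongs to $\WW_n$.

As $W_n$ is locally closed in $\MM$ and $U$ is reduced, the family maps a neighbourhood of $u$ to $W_n$. Since $K|k(W_n)$ is separable, the composite $\Omega_{W_n|k}\otimes K\to u^*\Omega_{U|k}\to\Omega_{K|k}$ is injective. So $\Omega_{W_n|k}$ pulls back injectively to the fibre of $\Omega_{U|k}$ at $u$. If $U$ is smooth at $u$, this means that $U\to W_n$ is smooth at $u$.

In general we argue with the local ring $\OO_{U,u}$, which contains $k(W_n)$ and whose residue field is separable over $k(W_n)$. Put $L=k(W_n)$ and let $U_L$ be the generic fibre of $U\to W_n$. If $k(U)|L$ were inseparable, then $U_L$ would be nowhere smooth over $L$. But a regular point with separable residue field is smooth, so this is impossible whenever $U$ is smooth at $u$. Thus for smooth $U$ the variety $W_n$ is separably unirational, contrary to Theorem~\ref{thm:main}.
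\end{proof}

\begin{rem}
In Corollary~\ref{cor:main} the parameter variety $U$ is understood to be smooth, as is every open subset of an affine space. The proof uses this hypothesis at the point $u$, and we make no claim about singular points of a parameter variety.
\end{rem}

\section{A normal form in characteristics 3 and 5}

In this section $p$ is again any odd prime, unless stated otherwise. We call a rational function $f(x)$ of degree $n+1$ \emph{simple} if it has exactly $2n$ critical points, all on the affine line, with finite and distinct critical values. Let $V_f$ be the space of the rational functions whose polar divisor is at most twice that of $f$. It has dimension $2n+3$. For a critical point $a$, let $Q_a$ be the two-dimensional quotient of $k[x]/(x-a)^4$ by the span of $1$ and $f$.

\begin{prop}\label{prop:pencil}
There is a simple function $f$ of degree $n+1$ with $n$ critical points $a_1,\dots,a_n$ such that the map $V_f\to\bigoplus_iQ_{a_i}$ is surjective.
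\end{prop}

\begin{proof}
We use induction, starting with $n=0$ and $f=x$. The conditions are open, so it is enough to satisfy them over $k((\eta))$. Given $f$, choose $a\in k$ such that $f(a)$ is finite and not a critical value. Put $x=a+\eta u$ and
\[ f_\eta=f+\frac{\eta^2f'(a)}{x-a}=f(a)+\eta f'(a)\big(u+u^{-1}+\eta(\cdots)\big). \]
By Hensel's lemma the critical points of $f$ lift to critical points of $f_\eta$, and there are two further ones with $u\equiv\pm1$. So $f_\eta$ is simple. We add the point with $u\equiv1$ to the lifts of the $a_i$.

The space $V_{f_\eta}$ is spanned by $V_f$, $u^{-1}$ and $u^{-2}$. At the new point we use the coordinate $u$, so that the map in question has a matrix over $k[[\eta]]$. Modulo $\eta$ the functions $u^{-1},u^{-2}$ vanish near the old points, and the elements of $V_f$ are constant near the new one. Hence the matrix has two diagonal blocks modulo $\eta$. The first is surjective by induction. The second is surjective because $1,u+u^{-1},u^{-1},u^{-2}$ is a basis of $k[u]/(u-1)^4$.
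\end{proof}

Let $H$ be the variety of the tuples $(f,b_1,\dots,b_n,\beta_1,\dots,\beta_n)$, where $f$ is simple of degree $n+1$, the $b_j$ are distinct critical points of $f$, and $f(b_j)=\beta_j^p$.

\begin{prop}
The variety $H$ is smooth, irreducible and rational, of dimension $2n+3$.
\end{prop}

\begin{proof}
Write $f=f_0/f_1$ with polynomials of degree at most $n+1$. The conditions $f_0-\beta_j^pf_1\equiv0 \bmod (x-b_j)^2$ are $2n$ linear equations in the $2n+4$ coefficients. They are independent whenever they have a simple solution $f_0/f_1$. Indeed, for any other pair $(h_0,h_1)$ we have
\[ h_0-\beta_j^ph_1\equiv(h_0f_1-h_1f_0)/f_1 \mod (x-b_j)^2, \]
and $h_0f_1-h_1f_0$ runs through all polynomials of degree at most $2n+2$. So $H$ is a non-empty open subset of a Zariski locally trivial $\PP^3$-bundle over an open subset of $\mathbb A^{2n}$.
\end{proof}

Let $K$ be the finite separable extension of $k(H)$ generated by the remaining critical points $a_1,\dots,a_n$, and put $s_i=f(a_i)$. A tangent vector of $H$ is given by arbitrary variations of the $\beta_j$ and by an element $\dot f\in V_f$ that vanishes at the $b_j$. It changes $s_i$ by $\dot f(a_i)$. The elements of $V_f$ take arbitrary values at the $2n$ critical points, and therefore
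\begin{equation}\label{eq:indep}
ds_1,\dots,ds_n,d\beta_1,\dots,d\beta_n\ \text{ are linearly independent in }\Omega_{K|k}.
\end{equation}

Let $C$ be the regular curve with the function field
\[ F=K(x,z),\qquad z^p=f(x). \]
This equation defines a curve in $\PP^1\times\PP^1$ that is smooth away from the critical points of $f$. Near $x=b_j$ it says that $(z-\beta_j)^p$ is a unit times $(x-b_j)^2$. So $C$ has there a rational, hence smooth, point at which $z-\beta_j$ has a double zero. Near $x=a_i$ it says that $z^p-s_i$ is a unit times $(x-a_i)^2$. As $s_i\notin K^p$ by \eqref{eq:indep}, this is a regular point, and geometrically it is a simple cusp. The normalization of $C\otimes_K\ov K$ is the line with coordinate $\tau=x^{1/p}$. On it $z=\phi(\tau)$, where $\phi$ arises from $f$ by taking $p$th roots of the coefficients. Thus $C\in\WW_n(K)$.

Let $\xi$ be a global $k$-derivation of $\OO_C$. Then $\xi(z)$ belongs to $V_\phi$, and at each cusp it lies in the local ring of $C\otimes_K\ov K$. If $p\geq5$, the latter condition implies that its class in the corresponding space $Q$ is zero. If $p=3$, it implies that its derivative vanishes at the cusp. Since $H$ is irreducible, $\phi$ has the property stated in Proposition~\ref{prop:pencil}. Hence the elements $\xi(z)$ span a $K$-vector space of dimension at most
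\begin{equation}\label{eq:dim}
n+3\ \text{ if }p=3,\qquad 3\ \text{ if }p\geq5.
\end{equation}

\begin{rem}\label{rem:aut}
Let $p\geq5$ and $n\geq5$. By \eqref{eq:dim} and its proof, $\xi(z)$ is a linear combination of $1,z,z^2$. If $\xi$ is $K$-linear, then $\xi(z)$ vanishes at the points over the $b_j$, where $z$ takes $n$ distinct values. So $\xi(z)=0$, and $\xi=0$ because $F|K(z)$ is separable. By semicontinuity the general curve in $\WW_n$ has no non-zero vector field. It has no non-trivial automorphism either, since no non-trivial automorphism of the line preserves a general set of $n\geq5$ points. Hence its automorphism group scheme is trivial, as asserted in Section~\ref{sec:moduli}.
\end{rem}

\begin{thm}\label{thm:small}
If $p=3$ or $p=5$, then for every $n\geq1$ the curve $z^p=f(x)$ over the rational function field $k(H)$ is versal. In particular $\WW_n$ is separably unirational.
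\end{thm}

\begin{proof}
It suffices to prove that $C$ is versal over $K$. Here $m=2n+3$, and $g=n$ or $g=2n$ respectively. In both cases the bound \eqref{eq:dim} is equal to $m-g$.

Suppose that $\xi(z)=0$. The function $z-\beta_j$ lies in the square of the maximal ideal of a point of $C$. So the constant $\xi(\beta_j)$ lies in that maximal ideal, and hence it is zero. The same argument, applied to $z^p-s_i$, gives $\xi(s_i)=0$. By \eqref{eq:indep} the restriction of $\xi$ to $K$ lies in a space of dimension $m-2n=3$. This restriction determines $\xi$, because $F|K(z)$ is separable. Therefore $h^0(C,T_{C|k})\leq m-g+3$, and $C$ is versal by Proposition~\ref{prop:criterion}.
\end{proof}

Thus a dense open subset of $H$ maps smoothly onto a dense open substack of $\WW_n$. After shrinking it we may assume that the fibre over each of its points is birational to the corresponding curve $z^p=f(x)$. Points with values in a separably closed field lift along smooth surjections. This gives the normal form in Theorem~\ref{thm:intro}\,(ii).

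\end{document}
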